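\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of the sub-Laplacian]{A short proof of the Aribi--El Soufi inequalities for the eigenvalues of the sub-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the eigenvalue inequalities of Aribi and El Soufi for the sub-Laplacian of a strictly pseudoconvex CR manifold. One inequality between two real numbers, summed over all pairs of eigenvalues, covers every real exponent at once. The geometry reduces to the computation of one divergence.
\end{abstract}

\subjclass[2020]{32V20, 35P15, 58J50}
\keywords{Sub-Laplacian, CR manifold, universal inequality, sum rule}

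\maketitle

\section{Introduction}

On a strictly pseudoconvex CR manifold $(M,\theta)$ of real dimension $2n+1$, the sub-Laplacian $\Delta_b$ takes the place of the Laplace--Beltrami operator. Although it is only subelliptic, many results of Riemannian spectral geometry have a counterpart for it. We refer to \cite{DT} for background.

This note concerns universal inequalities between eigenvalues. The first of these, for the Dirichlet Laplacian on a bounded domain of $\R^d$, is due to Payne, P\'olya and Weinberger \cite{PPW}. Yang \cite{Yang} sharpened it to
\begin{equation}\label{yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4d\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\end{equation}
Harrell and Stubbe \cite{HS97} found versions of \eqref{yang} with other exponents, and Cheng and Yang \cite{CY} deduced from it the growth estimate
\begin{equation}\label{cy}
\lambda_{k+1}\le\Big(1+\frac4d\Big)k^{2/d}\lambda_1 .
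\end{equation}
El Soufi, Harrell and Ilias \cite{EHI} carried \eqref{yang} over to submanifolds, where a mean curvature term appears. They also treated the Heisenberg group, improving on Niu and Zhang \cite{NZ}.

The CR version of these results is the main theorem of Aribi and El Soufi \cite[Theorem 3.1]{AE}. Given a semi-isometric map $f:M\to\R^m$ with Levi tension $H_b(f)$, it implies that the Dirichlet eigenvalues of $-\Delta_b$ on a bounded domain satisfy, for all $k\ge1$ and $p\in\R$,
\begin{equation}\label{intro}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^p\le\frac{\max\{2,p\}}n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^{p-1}\Big(\lambda_i+\frac14\|H_b(f)\|_\infty^2\Big).
\end{equation}
The complete statement, which is Theorem \ref{main} below, allows a potential and includes two explicit bounds on $\lambda_{k+1}$, one of them of the form \eqref{cy}.

The proof in \cite{AE} has three ingredients: an orthogonality lemma obtained from the Tanaka--Webster connection, two commutator inequalities of Ashbaugh and Hermi \cite{AH} (one for $p\le2$, one for $p\ge2$), and the recursion formula of \cite{CY}. The shortest route we know in the literature would keep the first ingredient and replace the other two by the method that Harrell and Hermi \cite[Section 2]{HH} developed for Euclidean domains. That method starts from a trace identity, optimizes a divided difference, and estimates a remainder coming from the upper part of the spectrum. It distinguishes three ranges of $p>0$, and the exponents $p\le0$ need another argument, such as that of \cite{AH}.

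We prove the whole theorem directly, with two simplifications. First, for all real $x$, $y$ and $p$,
\begin{equation}\label{pair}
(x-y)\big(x_+^p-y_+^p\big)\le\frac{\max\{2,p\}}2\,(x-y)^2\big(x_+^{p-1}+y_+^{p-1}\big).
\end{equation}
Here and below, whatever the real exponent $r$, \emph{the symbol $x_+^r$ means $x^r$ if $x>0$ and $0$ if $x\le0$}. The proof of \eqref{pair} is one chain of inequalities. Since there is no restriction on $x$, $y$ or $p$, it can be summed over all pairs of eigenvalues, and this gives \eqref{intro} with no splitting of the spectrum, no remainder and no cases. Second, the orthogonality lemma follows by taking the divergence of the identity that defines semi-isometric maps, so the Tanaka--Webster connection is not needed. Apart from calculus, we use only the divergence theorem and Parseval's identity.

Several ideas are borrowed. The sum rules \eqref{rules}, and their symmetrization by means of the trapezoid rule, come from Harrell and Stubbe \cite{HS97,HS10}. Their use with the components of $f$ follows \cite{EHI,AE}. For $x,y>0$ and $p\ge0$, inequality \eqref{pair} is a consequence of a calculus lemma in \cite[Section 2]{HH}; our contribution is its unrestricted form and its uniform proof. The last step, where the monotonicity of a Riesz mean replaces the recursion of \cite{CY}, is due to Harrell and Hermi \cite{HH} (see \cite{HS11} for submanifolds), and we include it in full.

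Section 2 contains the geometry and Section 3 the proof of the theorem. In Section 4 we observe that the same proof covers Carnot groups.

\section{Preliminaries}

Let $(M,\theta)$ be a strictly pseudoconvex CR manifold of real dimension $2n+1$. Its Levi form is a metric on the horizontal bundle $H(M)=\ker\theta$, which has rank $2n$. The Reeb field $\xi$ is determined by $\theta(\xi)=1$ and $d\theta(\xi,\cdot)=0$. The Webster metric $g_\theta$ extends the Levi form and makes $\xi$ a unit normal to $H(M)$. Integrals and divergences refer to its volume form $\vartheta_\theta$, a constant multiple of $\theta\wedge(d\theta)^n$. We write $\langle\cdot,\cdot\rangle$ both for $g_\theta$ and for the Euclidean product of $\R^m$, and $X_1,\dots,X_{2n}$ denotes a local orthonormal frame of $H(M)$.

\medskip
\noindent\textbf{\emph{Divergence and sub-Laplacian:}}
The horizontal gradient and the sub-Laplacian of a function $u$ are
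\[
\nabla^Hu=\sum_\ell(X_\ell u)X_\ell,\qquad \Delta_bu=\Div\nabla^Hu .
\]
On any Riemannian manifold, $\Div Y=\sum\langle[E,Y],E\rangle$, where $E$ runs over an orthonormal frame. If $Y$ is horizontal, the contribution of $E=\xi$ is $\theta([\xi,Y])=-d\theta(\xi,Y)=0$. Therefore
\begin{equation}\label{div}
\Div Y=\sum_\ell\langle[X_\ell,Y],X_\ell\rangle\qquad\text{for every horizontal field }Y.
\end{equation}

\medskip
\noindent\textbf{\emph{Semi-isometric maps:}}
A $C^2$ map $f=(f_1,\dots,f_m):M\to\R^m$ is \emph{semi-isometric} if $|df(X)|=|X|$ and $\langle df(X),df(\xi)\rangle=0$ for all horizontal $X$. By polarization, this means
\begin{equation}\label{semi}
\langle df(X),df(Z)\rangle=\langle X,Z\rangle\qquad\text{for all }X\in H_x(M),\ Z\in T_xM,\ x\in M.
\end{equation}
In particular $\sum_\alpha|\nabla^Hf_\alpha|^2=\sum_\ell|df(X_\ell)|^2=2n$. The \emph{Levi tension} of $f$ is
\[
H_b(f)=(\Delta_bf_1,\dots,\Delta_bf_m).
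\]
These are the usual divergence expressions for $\Delta_b$ and $H_b(f)$; see \cite[(2.1) and (2.2)]{AE}.

The following statement is contained in \cite[Lemma 2.1]{AE}. The proof given here is modeled on the classical first variation formula for a tangential field.

\begin{lemma}\label{orth}
If $f$ is semi-isometric, then $\langle H_b(f),df(Y)\rangle=0$ for every horizontal vector field $Y$.
\end{lemma}

\begin{proof}
Write $Yf$ for $df(Y)$. By \eqref{semi}, $Y=\sum_\alpha(Yf_\alpha)\nabla^Hf_\alpha$. Taking the divergence gives
\[
\Div Y=\langle Yf,H_b(f)\rangle+\sum_\ell\langle X_\ell Yf,X_\ell f\rangle .
\]
Since $|X_\ell f|=1$, we have $\langle YX_\ell f,X_\ell f\rangle=0$. Using \eqref{semi} again,
\[
\langle X_\ell Yf,X_\ell f\rangle=\langle[X_\ell,Y]f,X_\ell f\rangle=\langle[X_\ell,Y],X_\ell\rangle .
\]
By \eqref{div}, these terms add up to $\Div Y$.
\end{proof}

\section{Eigenvalue inequalities for semi-isometric maps into Euclidean spaces}

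Fix a relatively compact domain $\Omega\subset M$, which may be $M$ itself if $M$ is closed, and a real, locally integrable function $V$ on $\Omega$. The Dirichlet problem for $-\Delta_b+V$ is understood in the variational sense. Let $W$ be the closure of $C^1_c(\Omega)$ for the norm whose square is $\int_\Omega\big(|\nabla^Hu|^2+(1+|V|)u^2\big)$, and set
\[
Q(u,v)=\int_\Omega\big(\langle\nabla^Hu,\nabla^Hv\rangle+Vuv\big),\qquad u,v\in W .
\]
As in \cite{AE}, the spectrum is assumed to be discrete and bounded below. Thus we have eigenvalues $\lambda_1\le\lambda_2\le\cdots\to+\infty$ and real eigenfunctions $u_j\in W$, forming an orthonormal basis of $L^2(\Omega)$, such that
\[
Q(u_j,v)=\lambda_j\int_\Omega u_jv\qquad\text{for all }v\in W.
\]
No regularity of $\partial\Omega$ is required.

\begin{theorem}[Aribi and El Soufi]\label{main}
Let $(M,\theta)$ be a strictly pseudoconvex CR manifold of real dimension $2n+1$, let $f:M\to\R^m$ be a semi-isometric map of class $C^2$, and put
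\[
D_i=\int_\Omega\big(|H_b(f)|^2-4V\big)u_i^2\,\vartheta_\theta,\qquad
D_\infty=\sup_\Omega\big(|H_b(f)|^2-4V\big).
\]
Then, for all $k\ge1$ and $p\in\R$,
\begin{equation}\label{one}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^p\le\frac{\max\{2,p\}}n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^{p-1}\Big(\lambda_i+\frac14D_i\Big).
\end{equation}
If $V$ is bounded below on $\Omega$, then also
\begin{equation}\label{two}
\lambda_{k+1}\le\Big(1+\frac2n\Big)\frac1k\sum_{i=1}^k\lambda_i+\frac1{2n}D_\infty
\end{equation}
and
\begin{equation}\label{three}
\lambda_{k+1}\le\Big(1+\frac2n\Big)k^{1/n}\lambda_1+\frac14\Big(\Big(1+\frac2n\Big)k^{1/n}-1\Big)D_\infty .
\end{equation}
\end{theorem}

When $\lambda_k=\lambda_{k+1}$, inequality \eqref{one} is read with $0^0=1$ and $0^r=+\infty$ for $r<0$. Throughout the proof we write $q=\max\{2,p\}$.

\begin{lemma}\label{scalar}
Inequality \eqref{pair} holds for all real $x$, $y$ and $p$.
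\end{lemma}

\begin{proof}
Both sides are symmetric in $x,y$ and positively homogeneous of degree $p+1$, and they vanish if $x=y$ or $x,y\le0$. So we may take $x=1$ and $y<1$. Then $y_+^r$ is a nonincreasing function of $r$. Moreover $s\mapsto s_+^{q-1}$ is convex on $\R$, so the trapezoid rule overestimates its integral. Hence
\[
1-y_+^p\le1-y_+^q=q\int_y^1s_+^{q-1}\,ds\le\frac q2(1-y)\big(1+y_+^{q-1}\big)\le\frac q2(1-y)\big(1+y_+^{p-1}\big).
\]
Multiply by $1-y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Two sum rules.} For $u\in W$, define the $\R^m$-valued function
\[
Bu=2\,df(\nabla^Hu)+u\,H_b(f),
\]
with components $B_\alpha u$. Since $f$ is $C^2$ on the compact set $\overline\Omega$, the map $B:W\to L^2(\Omega,\R^m)$ is continuous and $f_\alpha W\subset W$. For $u,v\in W$,
\begin{equation}\label{green}
\int_\Omega v\,B_\alpha u=\int_\Omega\langle\nabla^Hf_\alpha,\,v\nabla^Hu-u\nabla^Hv\rangle=Q(u,f_\alpha v)-Q(v,f_\alpha u).
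\end{equation}
For $u,v\in C^1_c(\Omega)$ the first equality says that $\int_\Omega\Div(uv\nabla^Hf_\alpha)=0$, and it extends to $W$ by density. The second is the product rule.

Let $c_{ij}=\int_\Omega fu_iu_j\in\R^m$, so that $c_{ij}=c_{ji}$. Apply \eqref{green} with $u=u_i$, taking first $v=u_j$ and then $v=f_\alpha u_i$. This gives
\[
\int_\Omega u_j\,Bu_i=(\lambda_i-\lambda_j)c_{ij},\qquad
\int_\Omega\langle fu_i,Bu_i\rangle=-\sum_\alpha\int_\Omega|\nabla^Hf_\alpha|^2u_i^2=-2n .
\]
The two terms of $Bu_i$ are pointwise orthogonal by Lemma \ref{orth}, and $Q(u_i,u_i)=\lambda_i$. Hence
\[
\int_\Omega|Bu_i|^2=\int_\Omega\big(4|\nabla^Hu_i|^2+|H_b(f)|^2u_i^2\big)=4\lambda_i+D_i .
\]
Parseval's identity turns the last two formulas into the absolutely convergent series
\begin{equation}\label{rules}
\sum_j(\lambda_j-\lambda_i)|c_{ij}|^2=2n,\qquad
\sum_j(\lambda_j-\lambda_i)^2|c_{ij}|^2=4\lambda_i+D_i .
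\end{equation}
The first sum is not zero, so the second is positive: $\lambda_i+\frac14D_i>0$.

\medskip
\emph{Proof of \eqref{one}.} Let $z\in\R$. Apply Lemma \ref{scalar} to $x=z-\lambda_i$ and $y=z-\lambda_j$, multiply by $|c_{ij}|^2$, and sum over all $i,j\ge1$. Only finitely many eigenvalues lie below $z$, so all the series converge absolutely. On each side, the two terms have the same sum by the symmetry $i\leftrightarrow j$. Thus
\[
2\sum_{i,j}(z-\lambda_i)_+^p(\lambda_j-\lambda_i)|c_{ij}|^2\le q\sum_{i,j}(z-\lambda_i)_+^{p-1}(\lambda_j-\lambda_i)^2|c_{ij}|^2 .
\]
By \eqref{rules}, this reads
\begin{equation}\label{allz}
n\sum_i(z-\lambda_i)_+^p\le q\sum_i(z-\lambda_i)_+^{p-1}\Big(\lambda_i+\frac14D_i\Big).
\end{equation}
For $z=\lambda_{k+1}$ we obtain \eqref{one}, except that the indices $i\le k$ with $\lambda_i=\lambda_{k+1}$ are omitted. They can be restored: each adds a nonnegative term on the right, adds nothing on the left if $p>0$, and makes the right side infinite if $p\le0$.

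\medskip
\emph{Proof of \eqref{two} and \eqref{three}.} Now $D_\infty$ is finite. Put
\[
\mu_i=\lambda_i+\frac14D_\infty,\qquad R_p(z)=\sum_i(z-\mu_i)_+^p,\qquad\kappa=\frac2{n+2},
\]
and note that $\mu_i\ge\lambda_i+\frac14D_i>0$ and $(1-\kappa)^{-1}=1+\frac2n$. For $p=1,2$, inequality \eqref{allz} at the point $z-\frac14D_\infty$ gives
\[
nR_p(z)\le2\sum_i(z-\mu_i)_+^{p-1}\mu_i=2zR_{p-1}(z)-2R_p(z),
\]
that is,
\begin{equation}\label{riesz}
R_1(z)\le\kappa zR_0(z),\qquad R_2(z)\le\kappa zR_1(z).
\end{equation}
Let $b=\mu_{k+1}$, so that $R_0(b)\le k$. The first inequality gives $\sum_{i\le k}(b-\mu_i)\le\kappa bk$. Equivalently, $b\le(1+\frac2n)\frac1k\sum_{i\le k}\mu_i$, which is \eqref{two}.

Since $R_2$ is $C^1$ with $R_2'=2R_1$, the second inequality says that $R_2(z)/z^{n+2}$ is nondecreasing for $z>0$. Let $a=(1+\frac2n)\mu_1$, so that $R_2(a)\ge(a-\mu_1)^2=\kappa^2a^2$. By \eqref{riesz} we also have $R_2(b)\le\kappa^2b^2k$. If $b>a$, it follows that
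\[
\frac{\kappa^2}{a^n}\le\frac{R_2(a)}{a^{n+2}}\le\frac{R_2(b)}{b^{n+2}}\le\frac{\kappa^2k}{b^n}.
\]
Hence $b\le k^{1/n}a$, and this is obviously true if $b\le a$ as well. It is inequality \eqref{three}.
\end{proof}

\section{The horizontal Laplacian of a Carnot group}

Section 3 applies to the operator $\Div\nabla^H$ of any subbundle $H$ of the tangent bundle of a Riemannian manifold. It only requires that $df$ preserve lengths on $H$ and that the conclusion of Lemma \ref{orth} hold. The number $n$ is then half the rank of $H$, and it need not be an integer. In particular, the result of \cite[Section 7]{AE} needs no separate proof.

\begin{corollary}
Let $G$ be a Carnot group with a left-invariant metric, and let $X_1,\dots,X_d$ be an orthonormal basis of its first layer. With $\Omega\subset G$ and $V$ as in Section 3, the Dirichlet eigenvalues of $-\sum_\ell X_\ell^2+V$ satisfy the conclusions of Theorem \ref{main}, with $n=d/2$ and with $H_b(f)$ replaced by $0$.
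\end{corollary}

\begin{proof}
A nilpotent group is unimodular, so $\Div X_\ell=0$ and $\sum_\ell X_\ell^2=\Div\nabla^H$. Let $f:G\to G/[G,G]\simeq\R^d$ be the quotient homomorphism, in the coordinates given by $X_1,\dots,X_d$. Then $X_\ell f_\alpha=\delta_{\ell\alpha}$. Hence $df$ preserves horizontal lengths and $\sum_\ell X_\ell^2f=0$.
\end{proof}

\end{document}
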